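\documentclass[11pt]{article}
\usepackage[margin=3.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notat}[lemma]{Notation}
\newtheorem{constr}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\CHM}{\mathrm{CHM}}
\newcommand{\VHS}{\mathrm{VHS}}
\newcommand{\Real}{\mathrm{Real}}
\newcommand{\AV}{\mathrm{AV}}
\newcommand{\mot}{\mathrm{mot}}
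\newcommand{\id}{\mathrm{id}}
\newcommand{\Hg}{\mathcal{H}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Anc}{Anc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\title{Motivic lifts of the canonical construction\\ without mixed Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Shimura variety $S$ with group $G$, the canonical construction turns representations of $G$ into variations of Hodge structure on $S(\CC)$. Torzewski proved that, on representations of type $\{(-1,0),(0,-1)\}$, it lifts to relative Chow motives over $S$ functorially in the Shimura datum, and that Ancona's lift for data of PEL-type commutes with pullback along admissible morphisms. We give short proofs of both theorems, with coefficients in any number field and for the Hodge and \'etale realisations at once. The proofs rest on the fact that these realisations, taken together, are fully faithful on the motives $h_1$ of abelian schemes. They also show that the lifts and their base change isomorphisms are unique.
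\end{abstract}

\section{Introduction}

Fix a Shimura datum $(G,\X)$, subject to the usual condition on the centre (Notation \ref{shimura}), and a neat level $K\le G(\Af)$. Write $S$ for the canonical model of $\Sh_K(G,\X)$ over the reflex field. Every representation of $G$ gives rise to a variation of Hodge structure on $S(\CC)$, and the functor $\mu_G^\Hg\colon\Rep(G)\to\VHS/S(\CC)$ so obtained is known as the \emph{canonical construction}. One expects it to factor through the Betti realisation $H_B^\bullet$ of the category $\CHM/S$ of relative Chow motives, in a way that respects morphisms of Shimura data.

The model case is the standard representation of $\GSp_{2g}$, whose variation is realised by the motive $h_1(A)=h^1(A)^\vee$ of the universal abelian scheme. Torzewski extended this to the category $\Rep(G)^\AV$ of all representations with Hodge type contained in $\{(-1,0),(0,-1)\}$, for every $G$.

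\begin{theorem}[{\cite[Thm.\ 1.1, Thm.\ 6.4]{Tor}}]\label{introAV}
There are a canonical linear functor $\mu_G^\mot\colon\Rep(G)^\AV\to\CHM/S$ and a canonical isomorphism $H_B^\bullet\circ\mu_G^\mot\cong\mu_G^\Hg$. If $f\colon(G',\X')\to(G,\X)$ is a morphism of Shimura data and $K'$ is a neat level with $f(K')\le K$, then there is a canonical isomorphism $f^*\circ\mu_G^\mot\cong\mu_{G'}^\mot\circ f^*$. Together with proper base change it fills in the diagram
\[
\begin{tikzcd}
\Rep(G)^\AV \ar{r}{\mu_G^\mot}\ar{d}[swap]{f^*} & \CHM/S \ar{r}{H_B^\bullet}\ar{d}{f^*} & \VHS/S(\CC)\ar{d}{f^*}\\
\Rep(G')^\AV \ar{r}{\mu_{G'}^\mot} & \CHM/S' \ar{r}{H_B^\bullet} & \VHS/S'(\CC)
\end{tikzcd}
\]
so that the outer rectangle gives the usual isomorphism $f^*\circ\mu_G^\Hg\cong\mu_{G'}^\Hg\circ f^*$.
\end{theorem}

The last assertion is the ``commutative prism'' of \cite{Tor}. The reflex fields of $S$ and $S'$ need not agree. Theorem \ref{mainAV} gives the precise statement.

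The proof in \cite{Tor} obtains $\mu_G^\mot(W)$ from the canonical model of a mixed Shimura variety for $W\rtimes G$ \cite{Pink}. Lattices are chosen and then shown not to matter, and the realisation is computed by Wildeshaus's theorem on higher direct images \cite{Wild}. Naturality in $W$ and in $G$ is checked on the Tannaka groups of categories of admissible variations of mixed Hodge structure.

We avoid these steps by keeping the Betti and $\ell$-adic realisations together. The combined realisation is fully faithful on direct summands of the motives $h_1(A)$, by Riemann's theorem and Galois descent (Proposition \ref{ff}). So it is enough to find, for each $W$ separately, some abelian scheme over $S$ whose homology contains the canonical construction of $W$ as a summand. A map to a Siegel modular variety provides one (Proposition \ref{image}). No compatibility between these choices is needed, because full faithfulness supplies all the morphisms and all the identities between them.

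When $(G,\X)$ comes with a PEL-datum, Ancona \cite{Anc} constructed a lift $\Anc_G$ on the whole of $\Rep(G)$. A morphism $f$ between two such data, with standard representations $V'$ on the source and $V$ on the target, is \emph{admissible} if $f^*V$ is a direct summand of a sum of copies of $V'$.

\begin{theorem}[{\cite[Thm.\ 1.2, Thm.\ 9.7]{Tor}}]\label{introPEL}
For admissible $f$ there is a canonical isomorphism $f^*\circ\Anc_G\cong\Anc_{G'}\circ f^*$ of functors $\Rep(G)\to\CHM/S'$, compatible with realisations as in Theorem \ref{introAV}.
\end{theorem}

We prove this as Theorem \ref{mainPEL}, from the same full faithfulness. By classical invariant theory the morphisms of $\Rep(G)$ are generated by maps between copies of $V$, and for such maps an identity of Chow correspondences can be checked on realisations. The argument of \cite{Tor} goes instead through homological motives, O'Sullivan's section \cite{OS} and its compatibility with pullback. Ancona's functor occurs in the statement, so we take its existence as given, but we do not use the way it is constructed.

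We work with coefficients in a number field throughout, and the \'etale analogues in \cite[Sec.\ 10]{Tor} require no further argument. The final section records a caveat about changing the PEL-datum.

The ingredients are not new. Systems of realisations go back to Deligne \cite{Del89}; see \cite{Yang} for their use over Shimura varieties. Descending cycles and homomorphisms to the reflex field by means of $\ell$-adic realisations is familiar from \cite[Sec.\ 2.2]{Kisin} and \cite[Sec.\ 3]{MP}. Lemma \ref{polarise} is a variant of Deligne's argument for \cite[Prop.\ 2.3.2]{Del79}. Invariant theory is applied to the groups of Section \ref{sec:inv} in the same way by Milne \cite{MilLef} and Ancona \cite{Anc}. Our contribution is to show that these tools suffice for Torzewski's theorems.

\section{Relative motives}

\begin{notat}
Let $F$ be a number field, let $k\subset\CC$ be another, and let $S$ be a smooth quasi-projective $k$-scheme. We write $\CHM_F/S$ for the category of relative Chow motives over $S$ with coefficients in $F$ \cite[Sec.\ 1]{DenMur}. It is an $F$-linear, pseudo-abelian, rigid tensor category, and $\End(\one)$ is the ring of locally constant functions $S\to F$.

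For an abelian scheme $A/S$, let $h_1(A)$ be the dual of the summand $h^1(A)$ of its motive defined in \cite[Thm.\ 3.1]{DenMur}. It is covariant and additive in $A$ and commutes with base change.
\end{notat}

\begin{theorem}[{\cite[Prop.\ 2.2.1]{Kings}}]\label{kings}
For abelian schemes $A,B$ over $S$, the map $\Hom_S(A,B)\ot F\to\Hom(h_1(A),h_1(B))$ is bijective.
\end{theorem}

The reference treats endomorphisms; apply it to $A\times_SB$ over each component of $S$.

\begin{definition}
Let $\CHM_F^\AV/S$ be the full subcategory of motives isomorphic to a direct summand of $h_1(A)$ for some abelian scheme $A/S$. These subcategories are stable under direct sums, direct summands and pullback.
\end{definition}

\section{Realisations}

\begin{definition}
An object of $\Real_F/S$ consists of
\begin{itemize}
\item a finite direct sum $H$ of pure variations of $\Q$-Hodge structure on $S(\CC)$, with an action of $F$;
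\item for each prime $\ell$, a lisse $F\ot\Q_\ell$-sheaf $H_\ell$ on $S$ and an isomorphism between $H\ot\Q_\ell$ and the local system on $S(\CC)$ defined by $H_\ell$.
\end{itemize}
A morphism is an $F$-linear morphism of variations $u\colon H\to H'$ such that each $u\ot\Q_\ell$ comes from a morphism $H_\ell\to H'_\ell$. The latter is unique if it exists.
\end{definition}

\begin{notat}
Relative Betti cohomology, relative $\ell$-adic cohomology and the comparison between them define an $F$-linear functor
\[ R\colon\CHM_F/S\to\Real_F/S, \]
which is monoidal by the K\"unneth formula. Its first component is $H_B^\bullet$. The object $Rh_1(A)$ consists of the first homology and the Tate modules of $A$, tensored with $F$.

Suppose that $k\subset k'\subset\CC$, that $S'$ is smooth and quasi-projective over the number field $k'$, and that $f\colon S'\to S$ is a $k$-morphism. We form $S'(\CC)$ using the given embedding of $k'$. Proper base change gives a monoidal isomorphism $\xi\colon f^*\circ R\Rightarrow R\circ f^*$, compatible with composition in $f$.
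\end{notat}

We need half of Riemann's theorem in families.

\begin{theorem}[{\cite[4.4.3]{HodgeII}}]\label{riemann}
Over a smooth complex variety, first homology is a fully faithful functor from abelian schemes to variations of $\Z$-Hodge structure.
\end{theorem}

\begin{proposition}\label{ff}
The restriction of $R$ to $\CHM_F^\AV/S$ is fully faithful.
\end{proposition}

\begin{proof}
It is enough to consider morphisms from $h_1(A)$ to $h_1(B)$. Both Hom groups arise from the case $F=\Q$ by tensoring with $F$ (for realisations, expand a morphism in a $\Q$-basis of $F$). By Theorem \ref{kings}, we are reduced to showing that for $F=\Q$ the map
\[ \Hom_S(A,B)\ot\Q\to\Hom(Rh_1(A),Rh_1(B)) \]
is bijective. It is injective by Theorem \ref{riemann}.

Let $u$ lie in the target. After multiplication by a positive integer, $u$ preserves integral homology, so it is induced by a homomorphism $v\colon A_\CC\to B_\CC$ over $S_\CC$. Fix a prime $\ell$. Since $u\ot\Z_\ell$ comes from a map of Tate modules over $S$, the restriction of $v$ to each $A[\ell^n]_\CC$ is defined over $k$. For $\sigma\in\Aut(\CC/k)$, the maps $v$ and ${}^\sigma v$ therefore agree on the $\ell$-power torsion. This is Zariski dense in the reduced scheme $A_\CC$, so $v={}^\sigma v$. A morphism fixed by $\Aut(\CC/k)$ is defined over $k$ \cite[Prop.\ 13.1]{MilSV}, and thus $v$ comes from $\Hom_S(A,B)$.
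\end{proof}

\section{The canonical construction}

This section only recalls standard definitions.

\begin{notat}\label{shimura}
As in \cite{Tor}, every Shimura datum $(G,\X)$ is assumed to satisfy $Z(G)^\circ=Z_s\cdot Z_c$, where $Z_s$ is a $\Q$-split torus and $Z_c$ is a $\Q$-torus with $Z_c(\RR)$ compact. A \emph{level} is a neat open compact subgroup $K\le G(\Af)$, and $S=\Sh_K(G,\X)$ is the canonical model over the reflex field. The varieties of smaller level are finite \'etale over $S$ and form a pro-Galois cover with group $K$ \cite[Prop.\ 3.3.3, (3.4.1)]{PinkSheaves}.

A morphism $f\colon(G',\X')\to(G,\X)$ induces an equivariant morphism of the towers of canonical models, defined over the reflex field of $(G',\X')$ \cite[Cor.\ 5.4]{Del71}. We always choose levels with $f(K')\le K$, and write $f\colon S'\to S$ for the resulting map.

Let $\Rep_F(G)$ be the category of finite-dimensional representations of $G_F$; it is semisimple. Let $\Rep_F(G)^\AV$ be the full subcategory of those whose underlying $\Q$-representation has Hodge type contained in $\{(-1,0),(0,-1)\}$ for $h\in\X$. These subcategories are preserved by restriction $f^*$.
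\end{notat}

\begin{constr}[{\cite[1.18]{Pink}, \cite{PinkSheaves}}]
For $W\in\Rep_F(G)$, the variation $\mu_G^\Hg(W)$ is the local system
\[ G(\Q)\backslash\big(\X\times G(\Af)/K\times W\big)\to S(\CC), \]
with the Hodge structure defined by $h$ on the fibre at $[h,g]$. The lisse sheaf $\mu_G^\ell(W)$ on $S$ is associated with the above $K$-cover and the action of $K$ on $W\ot\Q_\ell$ through $G(\Q_\ell)$. The two are compared by $(h,g,w)\mapsto(h,g,g_\ell^{-1}w)$. This defines an $F$-linear monoidal functor
\[ \mu_G\colon\Rep_F(G)\to\Real_F/S. \]
For $f$ as above, the identity map of $W$ induces $\kappa_W\colon f^*\mu_G(W)\to\mu_{G'}(f^*W)$. This is an isomorphism in $\Real_F/S'$ because the morphism of towers is equivariant. The isomorphism $\kappa$ is natural, monoidal and compatible with composition in $f$.
\end{constr}

\begin{example}\label{siegel}
Let $(V,\omega)$ be a symplectic space over $\Q$. The Siegel datum $(\GSp(V,\omega),\Hg^\pm)$ parametrises the complex structures $C$ on $V_\RR$ for which $\omega(x,Cy)$ is symmetric and definite. Choose a self-dual lattice $\Lambda\subset V$, and let $K(N)$ be the corresponding principal congruence subgroup. For $N\ge3$, the canonical model of level $K(N)$ is the moduli scheme over $\Q$ of principally polarised abelian varieties with level $N$ structure (\cite[Sec.\ 4]{Del71}, \cite[Secs.\ 6, 14]{MilSV}). Its universal abelian scheme $A$ satisfies
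\[ Rh_1(A)=\mu_{\GSp}(V). \]
Indeed, for $g\in K(1)$ the fibre of $A$ at $[C,g]$ is $(V_\RR,C)/\Lambda$, with level structure induced by $g$. This identifies the homology of $A$ with $\mu_{\GSp}^\Hg(V)$. The universal level structures on the tower identify the rational Tate module with $\mu_{\GSp}^\ell(V)$ over $\Q$, and at $[C,g]$ the two identifications differ by $g_\ell$, as required. The same description applies to the universal abelian scheme of any PEL-datum.
\end{example}

\section{Lifting via Siegel modular varieties}

In this section we prove Theorem \ref{introAV}.

\begin{lemma}\label{polarise}
Every irreducible $V\in\Rep_\Q(G)^\AV$ carries a symplectic form $\omega$ for which the action of $G$ is a morphism of Shimura data $(G,\X)\to(\GSp(V,\omega),\Hg^\pm)$.
\end{lemma}

\begin{proof}
Put $G^1=Z_c\cdot G^{\mathrm{der}}$, so that $G=Z_s\cdot G^1$. Fix $h\in\X$ and let $C=h(i)$. As $G/G^1$ is a split torus, $h$ maps the unit circle into $G^1(\RR)$. Conjugation by $C$ is a Cartan involution of $G^1_\RR$, since it is one on the adjoint group and $Z_c(\RR)$ is compact. Hence every real representation of $G^1_\RR$ has an invariant bilinear form $\omega$ with $\omega(x,Cy)$ symmetric and positive definite \cite[Prop.\ 1.20]{MilSV}.

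On $V_\RR$ we have $C^2=-1$, so any invariant form satisfies $\omega(x,Cy)=-\omega(Cx,y)$. Thus $\omega(x,Cy)$ is symmetric exactly when $\omega$ is alternating. The space of $G^1$-invariant alternating forms is defined over $\Q$, and positivity defines a non-empty open subset of its real points. We may therefore take $\omega$ to be rational.

The weight spaces of $Z_s$ in $V$ are subrepresentations, so $Z_s$ acts by scalars. Consequently $G$ acts by similitudes of $\omega$. By construction $h$ is sent into $\Hg^\pm$, and so are its conjugates.
\end{proof}

\begin{proposition}\label{image}
For each $W\in\Rep_F(G)^\AV$ there is an $M\in\CHM_F^\AV/S$ with $R(M)\cong\mu_G(W)$.
\end{proposition}

\begin{proof}
It suffices to exhibit $\mu_G(W)$ as a direct summand of some $Rh_1(A)$. The projector then lifts to an idempotent of $h_1(A)$ by Proposition \ref{ff}, and we take $M$ to be its image. Since $W$ is a direct summand of $W\ot_\Q F$, we may assume that $F=\Q$, and then that $W$ is irreducible.

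Let $\rho\colon G\to\GSp(W,\omega)$ be as in Lemma \ref{polarise}. Put $K_0=K\cap\rho^{-1}(K(3))$ and $S_0=\Sh_{K_0}(G,\X)$. We have maps
\[ S\xleftarrow{\ \pi\ }S_0\xrightarrow{\ \rho\ }\Sh_{K(3)}(\GSp(W,\omega),\Hg^\pm), \]
with $\pi$ finite \'etale of degree $[K:K_0]$. Let $A_0/S_0$ be the pullback of the universal abelian scheme. Example \ref{siegel} and the isomorphisms $\kappa$ for $\rho$ and $\pi$ give $Rh_1(A_0)\cong\pi^*\mu_G(W)$.

Let $A$ be the Weil restriction of $A_0$ along $\pi$ \cite[Sec.\ 7.6]{BLR}. \'Etale locally on $S$ it is the product of the restrictions of $A_0$ to the sheets of $\pi$. So it is an abelian scheme, and
\[ Rh_1(A)\cong\pi_*Rh_1(A_0)\cong\pi_*\pi^*\mu_G(W), \]
where $\pi_*$ is taken in each realisation. The unit and trace maps $\mu_G(W)\to\pi_*\pi^*\mu_G(W)\to\mu_G(W)$ compose to multiplication by $[K:K_0]$. Hence $\mu_G(W)$ is a direct summand.
\end{proof}

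\begin{theorem}\label{mainAV}
Let $(G,\X)$ be a Shimura datum and $K$ a level.
\begin{enumerate}[i)]
\item There are an $F$-linear functor $\mu_G^\mot\colon\Rep_F(G)^\AV\to\CHM_F^\AV/S$ and a natural isomorphism $\phi\colon R\circ\mu_G^\mot\Rightarrow\mu_G$. The pair $(\mu_G^\mot,\phi)$ is unique up to unique isomorphism.
\item For every $f\colon(G',\X')\to(G,\X)$ there is a unique natural isomorphism $\psi\colon f^*\circ\mu_G^\mot\Rightarrow\mu_{G'}^\mot\circ f^*$ for which the prism commutes, that is,
\begin{equation}\label{prism}
\phi'_{f^*W}\circ R(\psi_W)\circ\xi_{\mu_G^\mot(W)}=\kappa_W\circ f^*(\phi_W)\qquad\text{for all }W.
\end{equation}
Here $\phi'$ is the isomorphism of i) for $G'$. The isomorphisms $\psi$ are compatible with composition in $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $W$, choose a motive $\mu_G^\mot(W)$ and an isomorphism $\phi_W$ by Proposition \ref{image}. For $u\colon W_1\to W_2$, Proposition \ref{ff} gives a unique morphism $\mu_G^\mot(u)$ with realisation $\phi_{W_2}^{-1}\circ\mu_G(u)\circ\phi_{W_1}$. By faithfulness this defines an $F$-linear functor, and $\phi$ is natural by definition. Given a second pair $(\tilde\mu,\tilde\phi)$, the lifts of $\tilde\phi_W^{-1}\circ\phi_W$ form the only isomorphism between the two pairs. This proves i).

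For ii), equation \eqref{prism} prescribes $R(\psi_W)$ as a composite of isomorphisms natural in $W$. Both $f^*\mu_G^\mot(W)$ and $\mu_{G'}^\mot(f^*W)$ lie in $\CHM_F^\AV/S'$. By Proposition \ref{ff} the composite has a unique lift $\psi_W$, which is an isomorphism and is natural in $W$. Compatibility with composition follows from uniqueness and the same property of $\xi$ and $\kappa$.
\end{proof}

Theorem \ref{introAV} is the Hodge component of this statement. For a prime $\mathfrak l$ of $F$ above $\ell$, the factor $F_{\mathfrak l}$ of the $\ell$-adic component gives the \'etale version.

\begin{remark}
In \cite{Tor}, $\mu_G^\mot$ is called a $\ot$-functor. The tensor product of two non-zero objects of $\Rep_F(G)^\AV$ has weight $-2$ and so leaves the category. The monoidal structure that is available is the direct sum, and $\mu_G^\mot$ respects it because it is linear.
\end{remark}

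\section{Invariants of groups of PEL-type}\label{sec:inv}

\begin{notat}
Let $(B,*,V,\omega,h)$ be a PEL-datum \cite[Sec.\ 8]{MilSV}. In particular, $(B,*)$ is a semisimple $\Q$-algebra with involution, $V$ is a non-zero $B$-module, and $\omega$ is a symplectic form on $V$ with $\omega(bx,y)=\omega(x,b^*y)$. Let $G$ be the group of $B$-linear similitudes of $\omega$, let $\nu$ be the similitude character, and put $G_1=\ker\nu$. We regard $V$ and $\nu$ as objects of $\Rep_F(G)$ by extension of scalars. Then $\omega$ is a morphism $V\ot V\to\nu$, and it gives an isomorphism $V\cong V^\vee\ot\nu$.

A \emph{word} is a finite, possibly empty, tensor product of the \emph{letters} $V,V^\vee,\nu,\nu^\vee$. The \emph{structure maps} between words are the identities, the symmetries, and the evaluation and coevaluation maps. Since $G$ is reductive and $V$ is faithful, every object of $\Rep_F(G)$ is a direct summand of a finite sum of words \cite[proof of Prop.\ 2.20]{DelMil}.
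\end{notat}

The arguments from here on do not use that $G$ is connected. They therefore also cover the data with orthogonal factors allowed in \cite[Remark 7.6]{Tor}.

\begin{lemma}\label{generate}
Every morphism between words is obtained from the structure maps and from morphisms $V\to V^\vee\ot\nu$ and $V^\vee\ot\nu\to V$ by composition, tensor product and linear combination.
\end{lemma}

\begin{proof}
The listed maps allow us to move letters between source and target, to reorder them, to replace $V^\vee$ by $V\ot\nu^\vee$, and to cancel $\nu$ against $\nu^\vee$. They also allow us to undo each of these steps. So we need only treat morphisms $V^{\ot n}\to\nu^{\ot m}$ with $m\in\Z$. The action of the scalars $\mathbb G_m\subset G$ shows that these vanish unless $n=2m$. Every morphism $\beta\colon V\ot V\to\nu$ is adjoint to a listed map. Hence it suffices to show that $\Hom_G(V^{\ot2m},\nu^{\ot m})$ is spanned by the maps $(\beta_1\ot\dots\ot\beta_m)\circ\sigma$, with $\sigma$ a permutation.

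We may check this over $\CC$, where $G=\mathbb G_m\cdot G_1$. The claim is then that the $G_1$-invariant multilinear forms on $V_\CC$ are spanned by products of invariant bilinear forms. Write $V_\CC=\bigoplus_iU_i\ot W_i$, where the $U_i$ are distinct simple $B_\CC$-modules and the $W_i$ are multiplicity spaces. The involution permutes the simple factors $\End(U_i)$ of $B_\CC$.
\begin{itemize}
\item If it exchanges the factors $i\ne j$, then $\omega$ puts $W_i$ and $W_j$ in duality, and the pair contributes a factor $\GL(W_i)$ to $G_{1,\CC}$.
\item If it preserves the factor $i$, then on that factor it is adjunction for a symmetric or alternating form on $U_i$. On $U_i\ot W_i$, the form $\omega$ is the product of this form with an alternating or symmetric form on $W_i$. The contribution is $\Sp(W_i)$ or $\mathrm O(W_i)$.
\end{itemize}
Thus $G_{1,\CC}$ is a product of general linear, symplectic and full orthogonal groups, and $V_\CC$ is a sum of their standard representations and the duals of these. For each such group, the first fundamental theorem of invariant theory says that invariant multilinear forms in vectors and covectors are spanned by products of invariant bilinear forms \cite[Chs.\ II, VI]{Weyl}. The invariants of a product of groups in an external tensor product are the tensor product of the invariants of the factors, so the claim follows.
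\end{proof}

\section{Uniqueness of Ancona's construction}

Let $(G,\X)$ be a Shimura datum with a chosen PEL-datum, and let $A/S$ be the universal abelian scheme, which is defined up to isogeny.

\begin{definition}
By a \emph{$\ot$-functor} from $\Rep_F(G)$ to a category of relative Chow motives we mean an $F$-linear strong monoidal functor that sends the symmetry of $W\ot W'$ to $(-1)^{ww'}$ times the symmetry of motives whenever $W,W'$ are pure of weights $w,w'$.
\end{definition}

This is the usual Koszul sign, which appears because $h_1(A)$ is realised in odd degree.

\begin{theorem}[{\cite[Thm.\ 8.6]{Anc}}]\label{ancona}
There are a $\ot$-functor $\Anc_G\colon\Rep_F(G)\to\CHM_F/S$ with $\Anc_G(V)=h_1(A)$ and a monoidal isomorphism $\eta\colon H_B^\bullet\circ\Anc_G\Rightarrow\mu_G^\Hg$ whose value at $V$ is the identification of Example \ref{siegel}.
\end{theorem}

\begin{remark}\label{upgrade}
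The class of $W$ for which $\eta_W$ is an isomorphism in $\Real_F/S$ contains $V$, by Example \ref{siegel}. It is closed under tensor products, duals, direct sums and direct summands, so it contains all $W$. We may therefore view $\eta$ as a monoidal isomorphism $R\circ\Anc_G\Rightarrow\mu_G$.
\end{remark}

The next result shows, in particular, that the properties in Theorem \ref{ancona} determine $(\Anc_G,\eta)$ up to unique monoidal isomorphism.

\begin{proposition}\label{rigid}
Let $S'$ be smooth and quasi-projective over a number field in $\CC$. Let $M,N\colon\Rep_F(G)\to\CHM_F/S'$ be $\ot$-functors such that $M(V)$ and $N(V)$ lie in $\CHM_F^\AV/S'$. Then every monoidal isomorphism $\theta\colon R\circ M\Rightarrow R\circ N$ is the realisation of a unique monoidal isomorphism $\lambda\colon M\Rightarrow N$.
\end{proposition}

\begin{proof}
We first define $\lambda$ on words. By Proposition \ref{ff}, $\theta_V$ lifts to a unique isomorphism $\lambda_V$. Choose a section $s\colon\nu\to V\ot V$ of $\omega$ in $\Rep_F(G)$ and put
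\[ \lambda_\nu=N(\omega)\circ(\lambda_V\ot\lambda_V)\circ M(s). \]
This lifts $\theta_\nu$, and exchanging $M$ and $N$ gives a lift of $\theta_\nu^{-1}$. The two lifts are mutually inverse: the motives $M(\nu)$ and $N(\nu)$ are invertible, so their endomorphisms are locally constant scalars, which $R$ detects. Let $\lambda_{V^\vee}$ and $\lambda_{\nu^\vee}$ be the inverse transposes of $\lambda_V$ and $\lambda_\nu$. Taking tensor products, we obtain an isomorphism $\lambda_T$ for each word $T$. Since $\theta$ is monoidal, $R(\lambda_T)=\theta_T$.

We claim that every morphism $u\colon T\to T'$ between words satisfies
\begin{equation}\label{natural}
N(u)\circ\lambda_T=\lambda_{T'}\circ M(u).
\end{equation}
This condition is preserved by composition, tensor product and linear combination. It holds for the structure maps by the definition of $\lambda_T$; for a symmetry, the same sign occurs on both sides. If $T$ and $T'$ are both isomorphic to $V$, then the two sides of \eqref{natural} are morphisms in $\CHM_F^\AV/S'$. They have the same realisation because $\theta$ is natural, so they are equal by Proposition \ref{ff}. The claim now follows from Lemma \ref{generate}.

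Extend $\lambda$ additively to sums of words. For arbitrary $W$, choose such a sum $T$ and maps $i\colon W\to T$ and $p\colon T\to W$ with $pi=\id$, and set $\lambda_W=N(p)\lambda_TM(i)$. Given $u\colon W\to W'$ and similar choices for $W'$, applying \eqref{natural} to $i'up$ yields
\[ N(u)\lambda_W=N(p')N(i'up)\lambda_TM(i)=N(p')\lambda_{T'}M(i'up)M(i)=\lambda_{W'}M(u). \]
So $\lambda$ is natural, and taking $u=\id$ shows that it is independent of the choices. Using $i\ot i'$ and $p\ot p'$ for $W\ot W'$ shows that it is monoidal. It is invertible and realises to $\theta$, as both statements hold on sums of words and pass to summands. Finally, each formula used to define $\lambda$ from $\lambda_V$ holds for any monoidal natural isomorphism, which gives uniqueness.
\end{proof}

\section{Compatibility with base change}

We can now deduce Theorem \ref{introPEL}.

\begin{theorem}\label{mainPEL}
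Let $f\colon(G',\X')\to(G,\X)$ be a morphism of Shimura data with chosen PEL-data. Suppose that $f$ is admissible or, more generally, that $\Anc_{G'}(f^*V)$ lies in $\CHM_F^\AV/S'$. Then there is a unique monoidal isomorphism $\lambda\colon f^*\circ\Anc_G\Rightarrow\Anc_{G'}\circ f^*$ for which the prism commutes, that is,
\begin{equation}\label{prism2}
\eta'_{f^*W}\circ R(\lambda_W)\circ\xi_{\Anc_G(W)}=\kappa_W\circ f^*(\eta_W)\qquad\text{for all }W\in\Rep_F(G).
\end{equation}
Here $\eta'$ is the isomorphism of Remark \ref{upgrade} for $G'$.
\end{theorem}

\begin{proof}
Restriction along $f$ preserves weights, so $M=f^*\circ\Anc_G$ and $N=\Anc_{G'}\circ f^*$ are $\ot$-functors. We have $M(V)=h_1(A\times_SS')$. If $f$ is admissible, then $N(V)$ is a direct summand of $h_1(A')^{\oplus n}$ for some $n$, where $A'/S'$ is the universal abelian scheme. In either case, then, $M(V)$ and $N(V)$ lie in $\CHM_F^\AV/S'$. Equation \eqref{prism2} prescribes $R(\lambda)$ as a composite of monoidal isomorphisms, and Proposition \ref{rigid} applies.
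\end{proof}

As before, the components of \eqref{prism2} are the Hodge and \'etale prisms, and uniqueness makes $\lambda$ compatible with composition in $f$. The more general hypothesis is also necessary, because any isomorphism $M\cong N$ identifies $\Anc_{G'}(f^*V)$ with $h_1(A\times_SS')$.

\section{A remark on admissibility}

Taking $f=\id$ in Theorem \ref{mainPEL}, two PEL-data for the same Shimura datum give canonically isomorphic functors $\Anc_G$ whenever the identity is admissible for them. This covers Morita equivalent data, since $P\ot_BV$ is a summand of a sum of copies of $V$ for every finitely generated projective right $B$-module $P$.

In \cite[Lemma 9.3]{Tor} the identity is stated to be admissible for any two PEL-data. Neither theorem above depends on this, and we do not claim it. It can fail if $G$ may be identified with the two similitude groups by arbitrary isomorphisms of Shimura data, as the following variant of \cite[Example 11.1]{Tor} shows.

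\begin{example}
Give $V_1=V_2=\Q(i)^2$ the form $\tr_{\Q(i)/\Q}(ix_1\bar y_1-ix_2\bar y_2)$ and let $h(z)$ act by $(z,\bar z)$. With $B=\Q(i)\times\Q(i)$ and $V=V_1\oplus V_2$ we obtain a PEL-datum, whose group is
\[ G=\{(g_1,g_2)\in\GU_{1,1}\times\GU_{1,1}\mid\nu(g_1)=\nu(g_2)\}. \]
The scalar $\chi(g_1)=\det(g_1)/\nu(g_1)$ has norm one, and $\chi\circ h=1$. Hence $\alpha(g_1,g_2)=(g_1,\chi(g_1)g_2)$ is an automorphism of $(G,\X)$. Letting $G$ act through $\alpha$ gives a second PEL-datum for $(G,\X)$, with standard representation $\alpha^*V$. The central torus of pairs $(t_1,t_2)$ of norm one scalars acts on $V_\CC$ through the characters $t_1^{\pm1}$ and $t_2^{\pm1}$, whereas $t_1^2t_2$ occurs in $\alpha^*V_\CC$. So $\alpha^*V$ is not a summand of any $V^{\oplus n}$.
\end{example}

\end{document}
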